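\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Nodal count versus uniqueness for fractional Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $s=1$, a solution of $\Ds u=\lambda u+|u|^{p-2}u$ on an interval with Dirichlet conditions is determined up to sign by its number of zeros, and it is even or odd. We prove that both statements fail for every $s\in(0,1)$. If $s<1/2$, $\lambda=0$ and $p$ is slightly subcritical, the number of solutions with exactly $k$ zeros is at least the Catalan number of index $\lceil k/2\rceil$. The same bound holds for radial solutions in thin annuli of any dimension, so the uniqueness theorem of Ni and Nussbaum does not extend to the fractional Laplacian. If $s\ge1/2$, $\lambda$ is slightly below the second eigenvalue and $p$ is large, least energy solutions have exactly one zero and are not odd.
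\end{abstract}
\maketitle

\section{Introduction and main results}

This paper asks whether a solution of
\begin{equation}\label{P}
\left\{\begin{aligned}\Ds u&=\lambda u+|u|^{p-2}u&&\text{in }\Omega,\\ u&=0&&\text{in }\R^N\setminus\Omega\end{aligned}\right.
\end{equation}
is determined by its number of nodes. Here $s\in(0,1)$ and $p>2$, and either $\Omega$ is the interval $I=(-1,1)$, or $\Omega$ and $u$ are radially symmetric. The operator is
$$
\Ds u(x)=c(N,s)\,\mathrm{p.v.}\!\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,
$$
normalized to have the symbol $|\xi|^{2s}$.

For $s=1$ the answer is classical. On an interval, for all $\lambda$, $p$ and $k$, there is at most one pair $\pm u$ of solutions with $k$ zeros, and $u$ is even or odd. For $\lambda=0$, radial solutions with $k$ nodes are unique up to sign in a ball, by scaling, and in every annulus, by a theorem of Ni and Nussbaum \cite{NN}.

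Much work has gone into recovering such ODE results for $s<1$, and so far they have survived. Ground states are unique in the whole space \cite{FL,FLS} and in balls \cite{DP,FW2}; see also \cite{DIS}. In one dimension there are uniqueness theorems for all positive solutions \cite{FW1,JZZ}. In particular, Fall and Weth \cite{FW1} answered our question affirmatively for $\Omega=I$, $\lambda=0$ and $k=0$. Concerning sign changing solutions, Fall, Feulefack, Temgoua and Weth \cite{FFTW} extended the Morse index estimate of Aftalion and Pacella \cite{AP} to $\Ds$. They deduced the conjecture of Ba\~nuelos and Kulczycki that second eigenfunctions in a ball are antisymmetric. Second radial eigenfunctions change sign once \cite{FLS,FW2}, and Cora and Iacopetti \cite{CI1,CI2} studied the nodes and the profile of least energy radial nodal solutions. To our knowledge, uniqueness for $k\ge1$ has remained open, even on the interval.

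We show that it is false, and that the number of solutions can grow exponentially with $k$. Call a sequence $(d_0,\dots,d_k)$ of nonnegative integers \emph{admissible} if $d_0=d_k=0$ and $|d_i-d_{i-1}|=1$ for all $i$, except that for odd $k$ there is exactly one index with $d_{i-1}=d_i=0$. Thus it is a Dyck path if $k$ is even and a pair of Dyck paths if $k$ is odd.

\begin{thm}\label{T1}
Let $s\in(0,\frac12)$, $q=\frac2{1-2s}$, and let $(d_0,\dots,d_k)$ be admissible. There are $\eps_0,C>0$ such that, for $0<\eps<\eps_0$, problem \eqref{P} with $\Omega=I$, $\lambda=0$ and $p=q-\eps$ has a solution $u$ with the following properties.
\begin{enumerate}[(i)]
\item $u$ has exactly $k$ zeros in $I$, and they are simple.
\item If $I_0,\dots,I_k$ are the nodal intervals from left to right, then
$$
C^{-1}\eps^{-d_i-\frac12}\le\max_{I_i}|u|\le C\eps^{-d_i-\frac12}\qquad\text{for }i=0,\dots,k.
$$
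\item If $d_i=d_{k-i}$ for all $i$, then $u(-x)=(-1)^ku(x)$.
\end{enumerate}
\end{thm}

By (ii), different sequences give different solutions. Let $\mathsf C_n=\frac1{n+1}\binom{2n}n$ be the Catalan numbers. There are $\mathsf C_{\lceil k/2\rceil}$ admissible sequences, and for $k=2n$ exactly $\binom n{\lfloor n/2\rfloor}$ of them are symmetric. This gives the following.

\begin{cor}\label{C1}
Let $s\in(0,\frac12)$, $k\ge0$, and let $p<\frac2{1-2s}$ be sufficiently close to $\frac2{1-2s}$. Then \eqref{P} with $\Omega=I$ and $\lambda=0$ has at least $\mathsf C_{\lceil k/2\rceil}\ge c\,2^k(1+k)^{-3/2}$ pairs $\pm u$ of solutions with exactly $k$ zeros. If $k=2n$, at least $\binom n{\lfloor n/2\rfloor}$ pairs are even. If $k=3$ or $k\ge5$, some are neither even nor odd.
\end{cor}

The phenomenon occurs in every dimension.

\begin{thm}\label{T2}
Let $N\ge2$, $s\in(0,\frac12)$ and $k\ge0$. If $p<\frac2{1-2s}$ is sufficiently close to $\frac2{1-2s}$ and $R\ge R_0(N,s,k,p)$, then \eqref{P} with $\Omega=\{R-1<|x|<R+1\}$ and $\lambda=0$ has at least $\mathsf C_{\lceil k/2\rceil}$ pairs of bounded radial solutions with exactly $k$ nodal spheres.
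\end{thm}

For $s\ge\frac12$ there is no critical exponent on the interval. Uniqueness still fails, already for one zero. Let $\lambda_2$ be the second Dirichlet eigenvalue of $\Ds$ in $I$. A \emph{least energy solution} minimizes the energy among all nontrivial solutions.

\begin{thm}\label{T3}
Let $s\in[\frac12,1)$ and $\Omega=I$. If $\lambda<\lambda_2$ is sufficiently close to $\lambda_2$ and $p\ge p_0(s,\lambda)$, then \eqref{P} has least energy solutions, and each of them has exactly one zero and is neither odd nor even. There is also an odd solution with exactly one zero.
\end{thm}

Hence the antisymmetry of the second eigenfunction proved in \cite{FFTW} is not inherited by the corresponding nonlinear ground states. We do not settle uniqueness for radial nodal solutions in a ball of dimension $N\ge2$, nor for $\lambda=0$ and $s\ge\frac12$ on the interval.

We comment on the proofs. An admissible sequence describes one or two plane trees. We place a bubble at each vertex, and each child is a much narrower bubble of the opposite sign near the top of its parent. Siblings attract each other while the parent pushes them apart, and these forces can be balanced. On the line each child creates exactly two zeros, so the nodal count sees the size of the tree but not its shape.

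The finite dimensional reduction is a standard tool. For $s=1$ and $N\ge3$ it has produced pairs of bubbles \cite{BMP}, towers \cite{PW,MP,GMP}, three bubbles on a diameter \cite{BDP} and clusters \cite{PV}. The closest nonlocal work is by DelaTorre, Mancini and Pistoia \cite{DMP}. They construct solutions with any number of nodal intervals for the sinh-Poisson equation with $s=\frac12$, and they expect a second branch made of towers. In our setting the positions of the children are the delicate parameters. We avoid differentiating in them, by a minimax argument in the spirit of \cite{PFM}. The roots are located by domain variations, as in \cite{PWY,DFW}. For $s>\frac12$, Theorem \ref{T3} rests on the truncated derivative used as a test function in \cite{AP,FFTW}. For $s=\frac12$ it uses concentration arguments going back to \cite{BM,RW}.

Section \ref{S2} collects preliminary results, and Section \ref{S3} contains the reduction. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

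\section{Preliminary definitions and results}\label{S2}

Let $\cH=\{u\in H^s(\R):u=0\text{ outside }I\}$, with norm $\|u\|^2=\cE(u,u)$, where
$$
\cE(u,w)=\frac{c(1,s)}2\iint_{\R^2}\frac{(u(x)-u(y))(w(x)-w(y))}{|x-y|^{1+2s}}\,dxdy.
$$
We write $|\cdot|_r$ for the norm of $L^r(I)$ and $r'=\frac r{r-1}$. We put $\varrho(x)=1-|x|$, $f(t)=|t|^{p-2}t$ and $F(t)=|t|^p/p$. Solutions are weak solutions in $\cH$. They are bounded, because $p$ is subcritical. The notation $X\asymp Y$ means $cY\le X\le CY$.

We use the following regularity estimates, see \cite{RS,FR}. Here $\B_r$ is the ball of radius $r$ centered at $0$.

\begin{prop}\label{reg}
Let $[w]:=\|w\|_{L^\infty(\B_1)}+\int_{\R^N}|w|(1+|x|)^{-N-2s}dx<\infty$.
\begin{enumerate}[(i)]
\item Let $\Ds w=h$ in $\B_1$. Then $\|w\|_{C^\theta(\B_{1/2})}\le C([w]+\|h\|_{L^\infty(\B_1)})$ for $\theta<2s$. Moreover $\|w\|_{C^{\theta+2s}(\B_{1/2})}\le C([w]+\|h\|_{C^\theta(\B_1)})$ if $\theta\in(0,1)$ and $\theta+2s$ is not an integer.
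\item Let $\Omega$ be of class $C^{1,1}$, $\Ds w=h$ in $\Omega\cap\B_1$ and $w=0$ in $\B_1\setminus\Omega$. Then a H\"older norm of $w/\mathrm{dist}(\cdot,\partial\Omega)^s$ on $\Omega\cap\B_{1/2}$ is at most $C([w]+\|h\|_{L^\infty(\Omega\cap\B_1)})$, with $C$ uniform for bounded $C^{1,1}$ norms of $\partial\Omega$.
\end{enumerate}
\end{prop}

If $h$ is a Lipschitz function of $w$, iterating (i) gives a $C^{1,\theta}$ bound. The Green function of $I$ is given by Riesz's formula \cite{Bu},
\begin{equation}\label{riesz}
G(x,y)=\kappa_s|x-y|^{2s-1}\int_0^{(1-x^2)(1-y^2)/(x-y)^2}\frac{t^{s-1}}{\sqrt{1+t}}\,dt .
\end{equation}
We also write $G$ for the Green operator.

\emph{Until the end of Section \ref{S5} we assume $s<\frac12$ and $\lambda=0$}, and we put $\gamma=1-2s$ and $q=2/\gamma$. By \eqref{riesz}, $G(x,y)=b|x-y|^{-\gamma}-H(x,y)$, where $b|x|^{-\gamma}$ is the fundamental solution and $H>0$ is real analytic on $I\times I$. Put $x=\tanh\tau$, $y=\tanh\tau'$, $h_0=2\kappa_s/\gamma$, and substitute $t=\sinh^{-2}r$. This gives
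\begin{gather}
H(x,x)=h_0\cosh^{2\gamma}\tau,\qquad G(x,y)=(\cosh\tau\cosh\tau')^\gamma\,\cG(|\tau-\tau'|),\label{hyp}\\
\cG(L)=\gamma h_0\sinh^{-\gamma}L\int_0^\infty\sinh^{-2s}(L+r)\,dr.\notag
\end{gather}
Since $\gamma+2s=1$ and $e^{-L}\sinh(L+r)$ increases with $L$,
\begin{equation}\label{Gprop}
e^L\cG(L)\text{ is decreasing},\qquad-\cG'(L)=\gamma\Bigl(\cG(L)\coth L+\frac{h_0}{\sinh L}\Bigr).
\end{equation}

The bubbles
$$
U_{\delta,\xi}(x)=a\Bigl(\frac\delta{\delta^2+(x-\xi)^2}\Bigr)^{1/q},\qquad\delta>0,\ \xi\in\R,
$$
solve $\Ds U=U^{q-1}$ in $\R$ for a suitable $a>0$. Let $U=U_{1,0}$, $A=\int_\R U^q$ and $B=\int_\R U^{q-1}$. Letting $x\to\infty$ in $U=b|\cdot|^{-\gamma}*U^{q-1}$ gives $a=bB$. Put $D_0=\delta\partial_\delta$, $D_1=\delta\partial_\xi$ and $Z_j=D_jU_{\delta,\xi}$, so that $|Z_j|\le CU_{\delta,\xi}$. The kernel of $\Ds-(q-1)U_{\delta,\xi}^{q-2}$ in $\dot H^s(\R)$ is spanned by $Z_0$ and $Z_1$ \cite{CFW,DDS}.

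Let $P$ be the orthogonal projection of $\dot H^s(\R)$ onto $\cH$. The function $w-Pw$ is $s$-harmonic in $I$ and equals $w$ outside. So the maximum principle gives $0\le PU_{\delta,\xi}\le U_{\delta,\xi}$ and
\begin{equation}\label{proj}
U_{\delta,\xi}-PU_{\delta,\xi}=B\delta^{1/q}\bigl(H(\cdot,\xi)+o(1)\bigr),\qquad|Z_j-PZ_j|\le C\delta^{1/q}
\end{equation}
as $\delta\to0$, uniformly on $I$ and for $\xi$ in compact subsets of $I$.

For two bubbles $U_v=U_{\delta_v,\xi_v}$ and $U_w=U_{\delta_w,\xi_w}$, define
$$
e_{vw}=\Bigl(\frac{\delta_v\delta_w}{\delta_v^2+\delta_w^2+(\xi_v-\xi_w)^2}\Bigr)^{1/q}.
$$

\begin{lemma}\label{inter}
For $0<\theta<q/2$ we have $\int_\R U_v^{q-\theta}U_w^\theta\le Ce_{vw}^\theta$. Moreover $\int_\R U_v^{q-1}U_w=\Theta(e_{vw})$, where $\Theta(e)/e\to aB$ and $\Theta'(e)\to aB$ as $e\to0$.
\end{lemma}
\begin{proof}
The function $U_v^q$ is a multiple of the Poisson kernel of the upper half plane at $\xi_v+i\delta_v$. Also, $e_{vw}$ depends only on the hyperbolic distance between the two points. By M\"obius invariance we may take $U_v=U_{\delta,0}$ and $U_w=U$ with $\delta\le1$. The integral is then $\delta^{\theta/q}\int U^{q-\theta}(x)U^\theta(\delta x)\,dx$, and $U^{q-\theta}\in L^1(\R)$. The claims follow by dominated convergence, applied also to $\delta\partial_\delta$ of the last integral.
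\end{proof}

\section{Trees of bubbles and the reduced energy}\label{S3}

Fix an admissible sequence. It lists the depths of the vertices met when walking around a plane rooted tree (for even $k$), or around two such trees in turn (for odd $k$). Let $V$ be the set of vertices and $V'$ the set of vertices other than the roots. Then $k=2|V'|$ or $k=2|V'|+1$. We write $d_v$ for the depth of $v$ and $v'$ for its parent. We write $v\prec w$ if $v,w\in V'$ are siblings and $v$ is to the left of $w$. The roots are denoted by $o=1$, or by $o=1,2$. Define signs by $\sigma_1=1$, $\sigma_2=-1$ and $\sigma_v=-\sigma_{v'}$.

Let $p=q-\eps$ and $\ell=\eps^{1/\gamma}$, so that $\ell^{1/q}=\sqrt\eps$. Our parameters are $z=(\alpha,y)$ with $\alpha=(t,\zeta)$. Here $t\in\R^V$, the $\zeta_o\in I$ satisfy $\zeta_1<\zeta_2$, and $y\in\R^{V'}$ satisfies $y_v<y_w$ for $v\prec w$. Put
$$
\delta_v=e^{qt_v}\ell^{2d_v+1},\qquad\xi_o=\zeta_o,\qquad\xi_v=\xi_{v'}+\ell^{2d_v-1}y_v\quad(v\in V'),
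$$
$$
W=\sum_{v\in V}\sigma_vPU_v,\qquad\omega(y)=\sum_{v\in V'}y_v^2+\sum_{v\prec w}\Bigl(\frac\ell{y_w-y_v}\Bigr)^\gamma .
$$
All estimates in this section are for $\eps\to0$. They are uniform for $\alpha$ in compact sets and $\omega(y)\le1$.

By direct computation,
\begin{equation}\label{evw}
\frac{e_{vw}}\eps=o(1)+\begin{cases}
e^{t_v-t_w}(1+e^{-2qt_w}y_v^2)^{-1/q}&\text{if }w=v',\\
e^{t_v+t_w}(\ell/(y_w-y_v))^\gamma&\text{if }v\prec w,\\
e^{t_1+t_2}(\zeta_2-\zeta_1)^{-\gamma}&\text{if }v=1,\ w=2,
\end{cases}
\end{equation}
and $e_{vw}=O(\eps^2)$ for all other pairs. Indeed, each further generation contributes a factor $\eps$. These expansions may be differentiated in $t$.

Solutions are the critical points of $J(u)=\frac12\|u\|^2-\int_IF(u)$. We shall see that $J$ is governed by $\Phi-\Pi$, where
\begin{align*}
\Phi(\alpha)&=-\frac Aq\sum_{v\in V}t_v+aB\sum_{v\in V'}e^{t_v-t_{v'}}+\frac{B^2}2\sum_oH(\zeta_o,\zeta_o)e^{2t_o}+B^2G(\zeta_1,\zeta_2)e^{t_1+t_2},\\
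\Pi(t,y)&=aB\sum_{v\in V'}e^{t_v-t_{v'}}\bigl(1-(1+e^{-2qt_{v'}}y_v^2)^{-1/q}\bigr)+aB\sum_{v\prec w}e^{t_v+t_w}\Bigl(\frac\ell{y_w-y_v}\Bigr)^\gamma .
\end{align*}
The term with $G$ is absent if there is only one root. Note that
\begin{equation}\label{Pi}
\Pi\asymp\omega,\qquad|\nabla_\alpha\Pi|\le C\omega .
\end{equation}

To absorb the corrections \eqref{proj}, we add the bubble $U_*=U_{1/\ell,0}$. It satisfies $U_*\asymp\sqrt\eps$ on $I$ and $e_{v*}\le C\eps$. Let $V_*=V\cup\{*\}$, and let $M(x)\ge m(x)$ be the two largest of the numbers $U_v(x)$, $v\in V_*$. Put $E_v=\sigma_vW-U_v$. Partition $I$ into sets $S_v$, $v\in V$, on which $U_v=\max_{w\in V}U_w$. Since $U_*\le CU_o$ on $I$,
\begin{equation}\label{Mm}
U_v\asymp M,\quad|E_v|\le Cm\quad\text{on }S_v,\qquad\quad U_v\le Cm,\quad|E_v|\le CM\quad\text{on }I\setminus S_v.
\end{equation}
On $I$, each $U_v$ lies between two fixed powers of $\eps$, so $U_v^{\pm\eps}=1+O(\eps|\log\eps|)$.

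Lemma \ref{inter} gives $\int_IM^{q-r}m^r\le C\eps^\theta$ whenever $0<\theta\le r$ and $\theta<q/2$. Fix $\beta\in(\frac12,1)$ with $\beta q'<q/2$. Then
\begin{equation}\label{err}
\int_IM^{q-2}m^2+Mm^{q-1}=o(\eps),\qquad|M^{q-2}m|_{q'}\le C\eps^\beta .
\end{equation}
The error $\cR=\Ds W-f(W)=\sum_v\sigma_vU_v^{q-1}-f(W)$ therefore satisfies
\begin{equation}\label{R}
|\cR|\le C\bigl(M^{q-2}m+\eps|\log\eps|M^{q-1}\bigr),\qquad|\cR|_{q'}\le C\eps^\beta .
\end{equation}
Let $Z_{v,j}=D_jU_v$.

\begin{lemma}\label{expW}
There are constants $C_\eps$, independent of $z$, such that $J(W)=C_\eps+\eps(\Phi-\Pi)+o(\eps)$. Moreover,
$$
qJ'(W)[\sigma_vPZ_{v,0}]=\eps\,\partial_{t_v}(\Phi-\Pi)+o(\eps),\qquad J'(W)[PZ_{v,1}]=O(\eps).
$$
\end{lemma}
\begin{proof}
Integrals of $U_v^p$ and $U_v^{q-1}U_w$ over $\R\setminus I$ are $o(\eps)$, and we neglect them. By Lemma \ref{inter}, $\int_IU_v^{q-1}|E_v|\le C\eps$.

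Expand $F(W)$ on each $S_v$ around $\sigma_vU_v$. By \eqref{Mm} and \eqref{err},
$$
\int_IF(W)=\sum_v\int_I\bigl(F(U_v)+U_v^{q-1}E_v\bigr)+o(\eps).
$$
Also $\|W\|^2=\sum_v\int_IU_v^{q-1}(U_v+E_v)$ and $\int_\R F(U_v)=\delta_v^{\eps/q}\int_\R F(U)$. Hence
\begin{equation}\label{JW}
J(W)=C_\eps-\frac{\eps A}q\sum_vt_v-\frac12\sum_v\int_IU_v^{q-1}E_v+o(\eps).
\end{equation}

Next, $J'(W)[PZ_{v,j}]=\int_I\cR Z_{v,j}+O(\eps^{\beta+1/2})$ by \eqref{proj} and \eqref{R}. Taylor's formula and \eqref{Mm} give
$$
\sigma_v\Bigl(f(W)-\sum_w\sigma_wU_w^{p-1}\Bigr)Z_{v,j}=(p-1)U_v^{p-2}Z_{v,j}E_v+O(M^{q-2}m^2+Mm^{q-1})
$$
on $I$. For $w\ne v$ we have $\int_I(U_w^{q-1}-U_w^{p-1})Z_{v,j}=o(\eps)$. Finally, $\int_\R U_v^{q-1}Z_{v,j}=0$, and $\int_\R U_v^{p-1}Z_{v,j}=D_j\int_\R F(U_v)$. Thus
\begin{equation}\label{JW'}
J'(W)[\sigma_vPZ_{v,j}]=-\frac{\eps A}{q^2}1_{j=0}-(q-1)\int_IU_v^{q-2}Z_{v,j}E_v+o(\eps),
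\end{equation}
which is $O(\eps)$.

Now $E_v=\sum_{w\ne v}\sigma_v\sigma_wU_w-\sum_w\sigma_v\sigma_w(U_w-PU_w)$. So Lemma \ref{inter} and \eqref{proj} yield
$$
\int_IU_v^{q-1}E_v=aB\sum_{w\ne v}\sigma_v\sigma_we_{vw}-B^2\sum_w\sigma_v\sigma_w(\delta_v\delta_w)^{1/q}H(\xi_v,\xi_w)+o(\eps).
$$
The same formula, with $\partial_{t_v}e_{vw}$ in place of $e_{vw}$, holds for $q(q-1)\int_IU_v^{q-2}Z_{v,0}E_v$. Only roots contribute to the second sum, up to $o(\eps)$. Inserting these formulas and \eqref{evw} in \eqref{JW} and \eqref{JW'}, and using $a=bB$, we obtain the lemma.
\end{proof}

Choose an even $\chi_0\in C_c^\infty(\R)$ and an odd $\chi_1\in C_c^\infty(\R)$ with $\int\chi_jU=0$ and $\int\chi_jZ_i=1_{i=j}$ for $(\delta,\xi)=(1,0)$. Put
$$
\chi_{v,j}(x)=\delta_v^{-1/q'}\chi_j\Bigl(\frac{x-\xi_v}{\delta_v}\Bigr),\qquad\cH_z=\Bigl\{u\in\cH:\int u\chi_{v,j}=0\text{ for all }v,j\Bigr\}.
$$
Then $|\chi_{v,j}|+|D_i\chi_{v,j}|\le CU_v^{q-1}$.

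\begin{prop}\label{red}
For small $\eps$, the system
\begin{equation}\label{aux}
u\in\cH_z,\qquad J'(u)=\sum_{v,j}\mu_{v,j}\chi_{v,j}
\end{equation}
has a unique solution $(u_z,\mu_z)$ in a ball of fixed radius around $(W,0)$. This solution is nondegenerate and of class $C^1$ in $z$, and $\|u_z-W\|+|\mu_z|\le C\eps^\beta$. The function $z\mapsto J(u_z)$ is of class $C^2$, and at its critical points $u_z$ solves \eqref{P}.
\end{prop}
\begin{proof}
We claim that the linear map
$$
(\phi,\mu)\mapsto\Bigl(J''(W)\phi-\sum\mu_{v,j}\chi_{v,j},\ \Bigl(\int\phi\chi_{v,j}\Bigr)_{v,j}\Bigr)
$$
has a uniformly bounded inverse. It is Fredholm of index zero. If the claim fails, there is a sequence $\eps\to0$ with $\|\phi\|+|\mu|=1$ along which the images tend to zero.

Fix $v$. Along a subsequence, $\mu$ converges and $\delta_v^{1/q}\phi(\xi_v+\delta_v\,\cdot)\rightharpoonup\phi^v$ in $\dot H^s(\R)$. Since $e_{vw}\to0$, the rescaled potential $f'(W)$ tends to $(q-1)U^{q-2}$ almost everywhere, and it is bounded in $L^{q/(q-2)}$. The rescaled $\chi_{w,j}$ with $w\ne v$ tend weakly to zero in $L^{q'}$. Hence
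$$
\Ds\phi^v-(q-1)U^{q-2}\phi^v=\sum_j\mu_{v,j}\chi_j,\qquad\int\phi^v\chi_j=0 .
$$
Testing with $Z_j$ gives $\mu_{v,j}=0$ in the limit. Nondegeneracy of $U$ then gives $\phi^v=0$. Therefore $\int f'(W)\phi^2\le C\sum_v\int U_v^{q-2}\phi^2\to0$, and so $\|\phi\|\to0$. This is a contradiction.

The map $J''$ is H\"older continuous on bounded sets, uniformly in $\eps$. Moreover $\|J'(W)\|\le C\eps^\beta$ and $\int W\chi_{v,j}=O(\eps)$. So the contraction principle and the implicit function theorem give the assertions on $(u_z,\mu_z)$.

Let $D_{v,i}$ denote $D_i$ acting on $(\delta_v,\xi_v)$. Differentiating the constraints, and using $-\int U_vD_i\chi_{v,j}=\int Z_{v,i}\chi_{v,j}=1_{i=j}$, we get
\begin{equation}\label{DJ}
D_{v,i}J(u_z)=-\sum_j\mu_{v,j}\int u_zD_i\chi_{v,j}=\sigma_v\mu_{v,i}+o(|\mu|).
\end{equation}
The middle term is $C^1$ in $z$. At a critical point, \eqref{DJ} forces $\mu=0$.
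\end{proof}

\begin{prop}\label{expF}
The function $\cF_\eps(z)=(J(u_z)-C_\eps)/\eps$ satisfies
\begin{equation}\label{close}
|\cF_\eps-(\Phi-\Pi)|+|\nabla_\alpha(\cF_\eps-(\Phi-\Pi))|=o(1).
\end{equation}
\end{prop}
\begin{proof}
Write $u=u_z$ and $\phi=u-W$. Then $J(u)=J(W)+O(\eps^{2\beta})$, and $2\beta>1$. This gives the first estimate.

\emph{Derivatives in $t$.} By \eqref{proj},
$$
(J'(u)-J'(W))[PZ_{v,j}]=\int_I\bigl((q-1)U_v^{q-2}\phi-f(W+\phi)+f(W)\bigr)Z_{v,j}+O(\eps^{\beta+1/2}).
$$
We use the elementary inequality
$$
|f'(X+Y)-f'(X)|\,|X|\le C(|X|+|Y|)^{p-2}\min\{|X|,|Y|\}
$$
with $X=\sigma_vU_v$ and $Y=\sigma_vE_v+\theta\phi$, $0\le\theta\le1$. By \eqref{Mm}, the integrand is at most
$$
C\bigl(M^{q-2}m|\phi|+M^{q-2}\phi^2+|\phi|^p+\eps|\log\eps|M^{q-1}|\phi|\bigr).
$$
Its integral is $O(\eps^{2\beta})$. Testing \eqref{aux} with $\sigma_vPZ_{v,i}$ therefore gives
$$
\sigma_v\mu_{v,i}+o(|\mu|)=J'(W)[\sigma_vPZ_{v,i}]+o(\eps).
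$$
By Lemma \ref{expW}, $\mu=O(\eps)$. Since $\partial_{t_v}=qD_{v,0}$, the claim follows from \eqref{DJ} and Lemma \ref{expW}.

\emph{Derivatives in $\zeta_o$.} We work near a fixed $\alpha$. Take $X\in C_c^\infty(I)$ equal to $1$ near $\zeta_o$ and to $0$ near the other root. Take $\psi\in C_c^\infty(I)$ equal to $1$ near the roots, with $X'=0$ in a neighborhood of its support. Let $T_\tau=\mathrm{id}+\tau X$, and let $z_\tau$ be obtained by adding $\tau$ to $\zeta_o$. The map $w\mapsto w\circ T_\tau^{-1}$ sends $\cH_z$ onto $\cH_{z_\tau}$.

By a change of variables, $\widehat J(\tau,w)=J(w\circ T_\tau^{-1})$ is of class $C^2$. The implicit function theorem and uniqueness show that $u_{z_\tau}\circ T_\tau$ is a $C^1$ curve of critical points of $\widehat J(\tau,\cdot)$ on $\cH_z$. Thus
$$
\partial_{\zeta_o}J(u_z)=\partial_\tau\widehat J(0,u)=Q(u,u)-\int_IX'F(u),
$$
where $Q(w,\tilde w)=\frac{c(1,s)}4\iint(w(x)-w(y))(\tilde w(x)-\tilde w(y))\,\mathbf k(x,y)\,dxdy$ and
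$$
\mathbf k(x,y)=\Bigl(X'(x)+X'(y)-(1+2s)\frac{X(x)-X(y)}{x-y}\Bigr)|x-y|^{-1-2s}.
$$
The form $Q$ is bounded on $\cH$. For $x$ in the support of $\psi$, the kernel is bounded and equals $\partial_y[(X(y)-X(x))|x-y|^{-1-2s}]$. So it has integral zero in $y$, and $|Q(\psi w,\tilde w)|\le C|w|_1|\tilde w|_1$. Consequently $Q$ is bounded for the norm $\|w\|_\psi=|w|_1+\|(1-\psi)w\|$.

We have $PU_{\delta,\xi}=\psi U_{\delta,\xi}+P((1-\psi)U_{\delta,\xi})$ and $\delta^{-1/q}U_{\delta,\xi}=a(\delta^2+(x-\xi)^2)^{-1/q}$. Hence $\delta^{-1/q}PU_{\delta,\xi}\to BG(\cdot,\xi)$ in $\|\cdot\|_\psi$, uniformly for $\xi$ near the roots. Since $\|\phi\|=o(\sqrt\eps)$, it follows that
\begin{equation}\label{g}
\eps^{-1/2}u\to g:=B\sum_o\sigma_oe^{t_o}G(\cdot,\zeta_o)
\end{equation}
in this norm. In particular $\int X'F(u)=O(\eps^{p/2})=o(\eps)$. So $\partial_{\zeta_o}\cF_\eps$ converges uniformly to the continuous function $Q(g,g)$ of $\alpha$. As $\cF_\eps+\Pi\to\Phi$ uniformly and $\Pi$ does not depend on $\zeta$, this limit is $\partial_{\zeta_o}\Phi$.
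\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

We first find a critical point of $\cF_\eps$ and then count the zeros of the corresponding solution.

Let $n_v\ge1$ be the number of vertices of the subtree starting at $v$. In the variables $t_o$ and $\theta_v=t_v-t_{v'}$ we have $\sum_vt_v=\sum_on_ot_o+\sum_{V'}n_v\theta_v$. By \eqref{hyp}, $H(\zeta,\zeta)\ge h_0$ tends to infinity at $\pm1$, and $G(\zeta_1,\zeta_2)>0$ tends to infinity on the diagonal. Hence $\Phi$ has compact sublevel sets. Let $\Phi_0=\min\Phi$.

Since $\Phi$ is real analytic, the \L ojasiewicz inequality \cite{Lo} provides $\kappa>0$ and $\vartheta>1$ with
\begin{equation}\label{loj}
\Phi-\Phi_0\le C|\nabla\Phi|^\vartheta\qquad\text{on }K:=\{\Phi\le\Phi_0+\kappa\}.
\end{equation}
Let $Y=\{y:\omega(y)\le\eta\}$, where $\eta\in(0,1)$ is small and independent of $\eps$. As $\omega$ is convex, $Y$ is a compact convex set with boundary $\{\omega=\eta\}$.

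\begin{lemma}\label{minimax}
If $\eta$ is small enough, any family of $C^2$ functions $\cF_\eps$ satisfying \eqref{close} on $K\times Y$ has, for small $\eps$, critical points with $\omega(y)+\Phi(\alpha)-\Phi_0=o(1)$.
\end{lemma}
\begin{proof}
Take $\eta$ so small that $\Pi\le\kappa/2$ on $K\times Y$, and let $\alpha^0$ minimize $\Phi$. Consider the flow
$$
\dot\alpha=-\nabla_\alpha\cF_\eps,\qquad\dot y=-(\eta-\omega(y))\nabla_y\cF_\eps,
$$
starting on $\{\alpha^0\}\times Y$. It preserves $Y$ and does not increase $\cF_\eps$, so $\cF_\eps\le\Phi_0+o(1)$ along it. On $\partial K\times Y$ we have $\cF_\eps\ge\Phi_0+\kappa/2-o(1)$. Thus the flow exists for all positive times.

Spacing siblings at distance $\sqrt\ell$ around $0$ gives a point $y^0\in Y$ with $\omega(y^0)=o(1)$. For every $T$, the map $y(0)\mapsto y(T)$ is the identity on $\partial Y$, so it takes the value $y^0$. At such a point $\cF_\eps\ge\Phi_0-o(1)$. By compactness of $Y$, one trajectory satisfies this inequality for all times. It has a limit point with
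$$
\cF_\eps=\Phi_0+o(1),\qquad\nabla_\alpha\cF_\eps=0,\qquad(\eta-\omega)\nabla_y\cF_\eps=0 .
$$
There \eqref{Pi}, \eqref{close} and \eqref{loj} give
$$
c\,\omega\le\Pi=\Phi-\Phi_0+o(1)\le C\omega^\vartheta+o(1).
$$
If $C\eta^{\vartheta-1}\le c/2$, then $\omega=o(1)$. Hence $\omega<\eta$, the point is critical, and $\Phi-\Phi_0=o(1)$.
\end{proof}

We now study these solutions along an arbitrary sequence $\eps\to0$. After passing to a subsequence, we are in the following situation:
\begin{equation}\label{sit}
u=u_z\text{ solves \eqref{P}},\qquad\omega(y)\to0,\qquad\alpha\text{ tends to a critical point of }\Phi .
\end{equation}
In limiting expressions, $t$ and $\zeta$ denote the limit values.

\begin{lemma}\label{point}
We have $u=W+o(M)$ uniformly on $I$.
\end{lemma}
\begin{proof}
Let $r(x)=\min_{v\in V}(\delta_v+|x-\xi_v|)$. We claim that
\begin{equation}\label{Mr}
c\sqrt\eps\le r^{1/q}M\le C\qquad\text{on }I.
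\end{equation}
The upper bound is clear. For the lower bound, start with a vertex $v$ attaining $r=r(x)$, and replace $v$ by $v'$ as long as $v\in V'$ and $\delta_{v'}\le r$. This preserves $\delta_v+|x-\xi_v|\asymp r$, so $r^{1/q}U_v(x)\asymp(\delta_v/r)^{1/q}$. If we end at a root, this is at least $c\sqrt\eps$. Otherwise $r<\delta_{v'}$, so $U_{v'}(x)\asymp\delta_{v'}^{-1/q}$ and $r^{2/q}U_v(x)U_{v'}(x)\asymp\eps$. This proves \eqref{Mr}.

The function $\phi=u-W$ equals $Gh$, where $h=f(u)-f(W)-\cR$ satisfies $|h|_{q'}\le C\eps^\beta$. The functions $r$, $M$ and $m$ vary by bounded factors on $I\cap(x-\frac12r(x),x+\frac12r(x))$. Hence \eqref{err} and \eqref{R} imply $|\cR|\le C\eps^\beta r^{-1/q'}$. With $\mathcal N=\sup_Ir^{1/q}|\phi|<\infty$ we obtain
$$
|h|\le Cr^{-1/q'}\bigl(\eps^\beta+(1+\mathcal N)^{q-2}\mathcal N\bigr).
$$
Let $\theta\le\frac12$. In $|\phi(x)|\le b\int_I|x-y|^{-\gamma}|h(y)|\,dy$, use this bound for $|x-y|<\theta r(x)$ and H\"older's inequality elsewhere. We get
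$$
\mathcal N\le C\theta^{1-\gamma}\bigl(\eps^\beta+(1+\mathcal N)^{q-2}\mathcal N\bigr)+C\theta^{-1/q}\eps^\beta .
$$
Choose $\theta=\theta_0(1+\mathcal N)^{-q}$ with a small constant $\theta_0$. As $q(1-\gamma)=q-2$, this gives $\mathcal N\le\frac12\mathcal N+C(1+\mathcal N)\eps^\beta$. So $\mathcal N\le C\eps^\beta=o(\sqrt\eps)$, and \eqref{Mr} concludes the proof.
\end{proof}

\begin{lemma}\label{top}
The function $g$ in \eqref{g} satisfies $|g|\ge c\varrho^s$ near $\pm1$. It has no zero in $I$ if there is one root. If there are two roots, it has exactly one zero, which is simple and lies in $(\zeta_1,\zeta_2)$.
\end{lemma}
\begin{proof}
For one root this follows from \eqref{riesz}. For two roots, put $\zeta_o=\tanh\tau_o$, $L=\tau_2-\tau_1$, $\Lambda_o=e^{t_o}\cosh^\gamma\tau_o$ and $\nu_o=An_o/(qB^2)$. Up to a function of the $\theta_v$, $\Phi/B^2$ equals
$$
\frac{h_0}2(\Lambda_1^2+\Lambda_2^2)+\cG(L)\Lambda_1\Lambda_2-\sum_o\nu_o(\log\Lambda_o-\gamma\log\cosh\tau_o).
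$$
Differentiating in $\Lambda_1$ and $\tau_1$, we find
$$
h_0\Lambda_1^2+\cG(L)\Lambda_1\Lambda_2=\nu_1,\qquad-\cG'(L)\Lambda_1\Lambda_2=-\gamma\nu_1\tanh\tau_1<\gamma\nu_1 .
$$
By \eqref{Gprop} this implies $\Lambda_1>\Lambda_2/\sinh L>2e^{-L}\Lambda_2$. Now
$$
g(\tanh\tau)=B\cosh^\gamma\tau\,\bigl(\Lambda_1\cG(|\tau-\tau_1|)-\Lambda_2\cG(|\tau-\tau_2|)\bigr).
$$
For $\tau<\tau_1$, \eqref{Gprop} gives $\cG(\tau_2-\tau)\le e^{-L}\cG(\tau_1-\tau)$. So $g\ge\frac12Be^{t_1}G(\cdot,\zeta_1)$ on $(-1,\zeta_1)$. The interval $(\zeta_2,1)$ is treated in the same way. On $(\tau_1,\tau_2)$ the bracket goes from $+\infty$ to $-\infty$ with negative derivative.
\end{proof}

\begin{prop}\label{zeros}
In the situation \eqref{sit} and for small $\eps$, $u$ satisfies (i) and (ii) of Theorem \ref{T1}, and $u/\varrho^s$ has nonzero limits at $\pm1$.
\end{prop}
\begin{proof}
We first record two comparisons.

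(a) Let $|x-\xi_v|=O(\ell^{2d_v})$, and let $w\in V_*$ be neither $v$ nor a descendant of $v$. If $v\in V'$, then $\delta_w+|\xi_w-\xi_v|\gg\ell^{2d_v}$, because $\omega\to0$. Hence $U_w(x)\asymp e_{vw}\delta_v^{-1/q}$. This is $O(\eps\delta_v^{-1/q})$, and it is $o(\eps\delta_v^{-1/q})$ unless $w=v'$. If $v$ is a root, the bound $O(\eps\delta_v^{-1/q})$ holds as long as $x$ stays away from the other root.

(b) Let $w_0$ be a child of $v$, and let $w$ be $w_0$ or a descendant of $w_0$. If $\Delta=|x-\xi_{w_0}|\ge c\ell^{2d_v+2}$, then
$$
U_w(x)\le C\bigl(\ell^{2d_v+3}\Delta^{-2}\bigr)^{1/q}\le C\bigl(\ell+\ell^{2d_v+2}/\Delta\bigr)^\gamma U_v(x).
$$

\emph{Step 1: finding the zeros.} For $v\in V'$, Lemma \ref{point}, (a), (b) and $y_v\to0$ give
\begin{equation}\label{neck}
u^v(x):=\ell^{(2d_v-1)/q}u(\xi_v+\ell^{2d_v}x)\to\sigma_va\bigl(e^{t_v}|x|^{-\gamma}-e^{-t_{v'}}\bigr)
\end{equation}
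locally uniformly on $\R\setminus\{0\}$. Moreover, $\Ds u^v=\ell^{2s}(1+o(1))f(u^v)$ on the rescaled interval.

To apply Proposition \ref{reg} we bound $\int|u^v|(1+|x|)^{-1-2s}$. The rescaled $\phi$ has $L^q$ norm $\eps^{-1/2}|\phi|_q\to0$. Each rescaled bubble $\widehat U_w$ is the Riesz potential of a positive function, and $U\le bB|x|^{-\gamma}$. So
$$
\int U^{q-1}(x-1)\widehat U_w(x)\,dx=\int U(x-1)\Ds\widehat U_w(x)\,dx\le B\widehat U_w(1)\le C .
$$
As $U^{q-1}\asymp(1+|x|)^{-1-2s}$, this is the required bound. Thus \eqref{neck} holds in $C^1_{loc}(\R\setminus\{0\})$. The limit has exactly two zeros, both simple. Near each of them $u^v$ has exactly one zero, which is simple.

Likewise $\eps^{-1/2}u\to g$ in $C^1_{loc}$ away from the roots, and $\eps^{-1/2}u/\varrho^s\to g/\varrho^s$ uniformly near $\pm1$. By Lemma \ref{top}, $u$ has no zeros in a fixed neighborhood of $\pm1$, and $u/\varrho^s$ has nonzero limits there. If there are two roots, $u$ has exactly one zero near that of $g$, and it is simple. Altogether we have found $k$ zeros.

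\emph{Step 2: there are no others.} Let $x_\eps\in I$ be zeros of $u$. Along a subsequence, choose $v$ of maximal depth with $|x_\eps-\xi_v|=O(\ell^{2d_v})$. If this depth is $0$, take the nearest root. We may assume that $(x_\eps-\xi_v)/\ell^{2d_v}$ converges.

If the limit is not $0$, then $x_\eps$ is one of the zeros of Step 1 for small $\eps$. Suppose the limit is $0$. Then $U_v(x_\eps)\gg\eps\delta_v^{-1/q}$. By maximality, $|x_\eps-\xi_{w_0}|\gg\ell^{2d_v+2}$ for all children $w_0$ of $v$. So (a) and (b) give $U_w(x_\eps)=o(U_v(x_\eps))$ for all $w\in V_*\setminus\{v\}$. By Lemma \ref{point}, $u(x_\eps)=\sigma_vU_v(x_\eps)(1+o(1))\ne0$, a contradiction.

\emph{Step 3: the heights.} For $v\in V'$, let $A_v$ be the interval between the two zeros belonging to $v$. For a root, let $A_o$ be $I$, or the part of $I$ cut off by the zero between the roots. The intervals of the children of $v$ are disjoint, lie inside $A_v$, and appear in the order $\prec$. Removing their closures from $A_v$ leaves the nodal intervals belonging to $v$. From left to right, the nodal intervals therefore belong to vertices of depths $d_0,\dots,d_k$.

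On a nodal interval belonging to $v$, (a) and (b) give $|u|\le C\delta_v^{-1/q}$. The reverse inequality holds at $\xi_v$ if $v$ has no children. Otherwise it holds at some point by \eqref{neck} for an adjacent child. Finally, $\delta_v^{-1/q}\asymp\eps^{-d_v-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (completed)]
Propositions \ref{red} and \ref{expF} and Lemma \ref{minimax} give solutions for all small $\eps$. Every sequence $\eps\to0$ has a subsequence satisfying \eqref{sit}, so Proposition \ref{zeros} gives (i) and (ii).

If the sequence $(d_i)$ is symmetric, the mirror image defines an involution $v\mapsto\bar v$ with $\sigma_{\bar v}=(-1)^k\sigma_v$. It acts on parameters by $(t_v,\zeta_o,y_v)\mapsto(t_{\bar v},-\zeta_{\bar o},-y_{\bar v})$. By uniqueness in Proposition \ref{red}, this replaces $u_z(x)$ by $(-1)^ku_z(-x)$. So $\cF_\eps$ and $\Phi$ are invariant, and critical points of their restrictions to the fixed point set are critical points. Applying Lemma \ref{minimax} on that set gives (iii).
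\end{proof}

\section{The annular case}\label{S5}

\begin{proof}[Proof of Theorem \ref{T2}]
For $u\in\cH$, the energy of the radial function $x\mapsto u(|x|-R)$, divided by $|S^{N-1}|R^{N-1}$, is
$$
J_R(u)=\frac14\iint_{(-R,\infty)^2}(u(x)-u(y))^2K_R(x,y)\,dxdy-\int_I\Bigl(1+\frac xR\Bigr)^{N-1}F(u)\,dx.
$$
Here, with $\rho=(R+x)(R+y)$ and a unit vector $e$,
$$
K_R(x,y)=c(N,s)\Bigl(\frac\rho R\Bigr)^{N-1}\int_{S^{N-1}}\bigl((x-y)^2+\rho|e-\theta|^2\bigr)^{-\frac{N+2s}2}d\theta .
$$
Rescale $\theta-e$ by $|x-y|/\sqrt\rho$. As $R\to\infty$, uniformly for bounded $x\ne y$,
$$
|x-y|^{1+2s}K_R(x,y)\to c(N,s)\int_{\R^{N-1}}(1+|\theta|^2)^{-\frac{N+2s}2}d\theta=c(1,s).
$$
The region where $|x|$ or $|y|$ exceeds $T\ge2$ contributes at most $CT^{-2s}|u|_2^2$ to both $J_R$ and $J$. Hence $J_R\to J$ in $C^2$, uniformly on bounded subsets of $\cH$.

Fix an admissible sequence and a small $\eps$. By nondegeneracy, the solution of \eqref{aux} persists for $J_R$ when $R$ is large, and it converges in $C^1(K\times Y)$ as $R\to\infty$. The new reduced function thus satisfies \eqref{close}, and by \eqref{DJ} its critical points again have $\mu=0$. Lemma \ref{minimax} gives critical points $u_R$ of $J_R$. Any sequence $R\to\infty$ has a subsequence along which $u_R\to u$ in $\cH$. The limit is a solution $u_z$ as in Lemma \ref{minimax}, so it has the properties in Proposition \ref{zeros}.

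Averaging test functions over rotations shows that $u_R(|x|-R)$ solves \eqref{P}. The usual De Giorgi iteration uses only truncations of $u_R$, which are radial, and the embedding $\cH\subset L^q(I)$ with $q>p$. So it bounds $|u_R|_\infty$ uniformly in $R$. By Proposition \ref{reg}, $u_R\to u$ in $C^1_{loc}(I)$ and $u_R/\varrho^s\to u/\varrho^s$ uniformly. Hence $u_R$ has exactly $k$ zeros for large $R$, with heights as in Theorem \ref{T1}(ii). Different admissible sequences therefore give different pairs of solutions.
\end{proof}

\section{The case $s\ge\frac12$}\label{S6}

By \cite[Section 5]{FFTW}, which builds on \cite{DKK}, the eigenvalue $\lambda_2$ is simple. Its eigenfunction $\varphi$ is $x$ times the profile of the first eigenfunction of the unit ball of $\R^3$. We normalize it so that $|\varphi|_2=1$. Then $\varphi$ is odd and smooth in $I$, and $\varphi\ge c\,x\varrho^s$ on $(0,1)$ by the Hopf lemma \cite{FJ}. Let $a_0>0$ be the smallest point where $\varphi$ attains its maximum. Put $Q_\lambda(u,w)=\cE(u,w)-\lambda\int uw$.

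For $s=1$, the first eigenvalue of $(-a_0,a_0)$ equals $\lambda_2$. The next lemma shows that it is strictly smaller in the nonlocal case.

\begin{lemma}\label{strict}
If $s>\frac12$, there is an even $w\in C_c^\infty(-a_0,a_0)$ with $Q_{\lambda_2}(w,w)<0$.
\end{lemma}
\begin{proof}
Let $\tilde\varphi$ equal $\varphi$ on $[-a_0,a_0]$ and be constant on both remaining half lines. Then $d=\tilde\varphi'$ is even, Lipschitz and supported in $[-a_0,a_0]$. Computing $\Ds(\tilde\varphi-\varphi)$ in $(-a_0,a_0)$ and differentiating, we find $\Ds d=\lambda_2d-\mathbf k$ there, where
$$
\mathbf k(x)=(1+2s)c(1,s)\int_{a_0}^\infty(\varphi(a_0)-\varphi(y))\bigl((y-x)^{-2-2s}+(y+x)^{-2-2s}\bigr)dy>0 .
$$
Since $\varphi'(a_0)=0$, $\mathbf k$ is integrable. Testing with $d^+\ne0$ gives $Q_{\lambda_2}(d^+,d^+)\le Q_{\lambda_2}(d,d^+)<0$. Now approximate $d^+$ by even test functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
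Let $\tau=\lambda_2-\lambda>0$ be small. Below, $c$, $C$ and the $O$-terms are independent of $\tau$ and $p$.

The form $Q_\lambda$ is positive definite on odd functions. Minimizing $Q_\lambda(u,u)/|u|_p^2$ among them gives an odd solution. Since $|x-y|<x+y$ for $x,y>0$, replacing $u$ by $\mathrm{sgn}(x)|u|$ does not increase this quotient. The strong maximum principle for odd functions \cite{FJ} then gives a solution whose only zero is $0$.

\emph{Step 1: the dual problem.} Let $G_\lambda=(\Ds-\lambda)^{-1}$. Expanding in eigenfunctions,
$$
G_\lambda=G+\tau^{-1}\varphi\otimes\varphi+GTG,
$$
with $T$ bounded on $L^2(I)$ uniformly in $\tau$. The map $x\mapsto G(x,\cdot)$ is continuous from $\overline I$ to $L^2(I)$. So $GTG$ has a continuous, uniformly bounded kernel. Let
$$
S=\max\{\langle h,G_\lambda h\rangle:|h|_{p'}=1\}\ge\frac1{2\tau}.
$$
The maximum is attained by compactness, and the lower bound comes from a multiple of $\varphi$.

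If $h$ is a maximizer and $v=G_\lambda h/S$, then $h=f(v)$, and $S^{-1/(p-2)}v$ solves \eqref{P}. Conversely, for any solution $u\ne0$, the normalized $f(u)$ gives the value $|u|_p^{2-p}$, and $u$ has energy $(\frac12-\frac1p)|u|_p^p$. So least energy solutions correspond exactly to maximizers.

Let $h$ be a maximizer, with the sign chosen so that $m:=\langle h,\varphi\rangle\ge0$. Since $|h|_1\le2^{1/p}$,
\begin{equation}\label{dual}
Sv=\frac m\tau\varphi+Gh+O(1),\qquad S=\frac{m^2}\tau+\langle h,Gh\rangle+O(1).
\end{equation}
Let $E_\kappa=\{x\in I:|x|\le\kappa\text{ or }|x|\ge1-\kappa\}$. We show that there are constants $c_0,\kappa>0$, with $\kappa$ as small as we wish, such that the following holds for small $\tau$ and $p\ge p_0(\tau)$: $h$ is not odd, and
\begin{equation}\label{goal}
m\ge c_0,\qquad|v|\le\tfrac12\text{ and }|Gh|\le C\text{ on }E_\kappa,\qquad\mathrm{sgn}(x)\,Gh\ge-C\text{ on }I .
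\end{equation}

\emph{Step 2: $s>\frac12$.} Now $G$ is continuous on $\overline I\times\overline I$. So \eqref{dual} gives $m\ge c_0$ and $v=\varphi/m+O(\tau)$, and \eqref{goal} follows.

Write $G_\lambda=G^o+G^e$, with the parts acting on odd and on even functions. The kernel $G^o$ is positive semidefinite, and $G^o(x,x)=\varphi(x)^2/\tau+O(1)$. Let $a_\tau>0$ maximize $G^o(x,x)$. Then $\liminf_{\tau\to0}a_\tau\ge a_0$. For small $\tau$, the function $w$ of Lemma \ref{strict} thus satisfies $w(a_\tau)=0$ and $Q_\lambda(w,w)<0$.

The even function $e=G^e(\cdot,a_\tau)\in\cH$ satisfies $Q_\lambda(e,\psi)=\psi(a_\tau)$ for even $\psi\in\cH$. In particular $e\ne0$ and $Q_\lambda(e,w)=0$. The form $Q_\lambda$ is nondegenerate with exactly one negative direction. Hence $G^e(a_\tau,a_\tau)=Q_\lambda(e,e)>0$.

Testing with $h$ concentrated near $a_\tau$ now gives
$$
\liminf_{p\to\infty}S\ge G_\lambda(a_\tau,a_\tau)>G^o(a_\tau,a_\tau).
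$$
An odd $h$ gives at most $2^{2/p}G^o(a_\tau,a_\tau)$. So maximizers are not odd for large $p$.

\emph{Step 3: $s=\frac12$.} By \eqref{riesz}, $0\le\pi G\le\log\frac2{|x-y|}$, and $\pi G\ge\log\frac1{|x-y|}$ on $[-\frac12,\frac12]^2$. In particular
\begin{equation}\label{log}
|G\psi|_r\le Cr|\psi|_1\qquad\text{for }r\ge2 .
\end{equation}
Let $S_0$ be the maximum of $\langle\psi,G\psi\rangle$ for $|\psi|_{p'}=1$, attained at $\psi_0\ge0$. Testing with an interval of length $e^{-p}$ and using \eqref{log}, we get $cp\le S_0\le Cp|\psi_0|_1$. Thus $S_0\asymp p$ and $|\psi_0|_1\ge c$.

Rescale $\psi_0$ to $(\frac14,\frac34)$, keeping its $L^{p'}$ norm. The Green function increases with the domain, and $4^{-2/p}S_0\ge S_0-C$. Hence this test function gives $S\ge S_0+c/\tau-C$. By \eqref{dual}, for small $\tau$,
$$
m\ge c_0,\qquad\langle h,Gh\rangle\ge S_0-C/\tau .
$$
Fix $\tau$ and let $p\to\infty$ along any sequence, passing to subsequences as needed. Then $\langle h,Gh\rangle/S_0\to1$.

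We have $\langle h,Gh\rangle\le S_0(|h^+|_{p'}^2+|h^-|_{p'}^2)$ and $p'\to1$. So one of these two norms tends to $0$, and $h$ is not odd. Replacing $h(x)$ by $-h(-x)$ does not affect \eqref{goal}, so we may assume $|h^-|_{p'}\to0$.

The measures $|h|^{p'}dx$ converge to a Dirac mass at some $x_0\in\overline I$. Otherwise we could split $I$ into three consecutive intervals with limiting masses satisfying $(\nu_1^2+\nu_3^2)^{1/2}+\nu_2<1$. As $G$ is positive definite and bounded away from the diagonal, the square root of $\langle h,Gh\rangle/S_0$ would be at most this number plus $o(1)$. From $m\ge c_0$ we get $\varphi(x_0)\ge c_0$. So $x_0\in[2\kappa,1-2\kappa]$ for a small $\kappa$ independent of $\tau$.

Now $Sv^-\le Gh^-+C/\tau$ and $S\ge cp$. By \eqref{log}, $|v^-|_{2p}\to0$, and hence $h^-=(v^-)^{p-1}\to0$ in $L^2(I)$. In the same way, $h\to0$ in $L^2$ outside any neighborhood of $x_0$. Consequently $Gh\ge-1$ on $I$, and $|Gh|\le C$ where $|x-x_0|\ge\kappa$. On the latter set, $|v|\le C/(\tau p)\le\frac12$ for large $p$. This proves \eqref{goal}.

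\emph{Step 4: the zero.} Put $e=Sv-m\varphi/\tau$, so that $\Ds e=\lambda e+h-m\varphi$. By \eqref{dual} and \eqref{goal}, $e$ is bounded in $L^1(I)$, and $e$ and $h$ are bounded on $E_\kappa$. Proposition \ref{reg} gives $|e|\le C\varrho^s$ near $\pm1$, and a H\"older bound for $e$ near $0$. The same bound then holds for $v$, as $\tau S\ge\frac12$. It also holds for $h=f(v)$, as $f$ is Lipschitz on $[-\frac12,\frac12]$ uniformly in $p$. Hence $|e|+|e'|\le C$ near $0$.

So for small $\tau$, the function $Sv=m\varphi/\tau+e$ has exactly one zero in a fixed neighborhood of $0$, and none in fixed neighborhoods of $\pm1$. On the rest of $I$, \eqref{goal} gives $\mathrm{sgn}(x)Sv\ge c/\tau-C>0$. Thus $v$ has exactly one zero. It is not odd because $h$ is not odd, and it is not even because $m\ne0$.
\end{proof}

\end{document}
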